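\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\tcl}{\mathrm{cl}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Sums of forcing data and Grothendieck topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

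\begin{abstract}
We give a short proof of Brenner's theorem that the admissible closure
operations are those induced by Grothendieck topologies. The covers
are the base changes of tensor products of admissible forcing
algebras. For modules such a product is again an admissible forcing
algebra, so the closure operation only has to be considered over the
ground ring. We also separate two notions of purity which the original
proof identifies, and we determine in which sense the theorem holds for
ideals.
\end{abstract}

\maketitle

\section*{introduction}

An element $f$ of a commutative ring $R$ lies in the \emph{radical} of
$I=(f_1,\ldots,f_n)$ exactly when the equation
$f_1T_1+\ldots+f_nT_n=f$ can be solved in every field to which $R$
maps. The \emph{integral closure}, the \emph{Frobenius closure} and
the \emph{plus closure} are likewise governed by the solvability of
this equation in suitable $R$-algebras. Hochster \cite{Ho} studied the
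algebra which carries the generic solution, the \emph{forcing
algebra}, and used it to construct \emph{solid closure}. A survey of
closure operations in general is \cite{Ep}.

Brenner \cite{Br} interpreted such solvability as a local property in
a \emph{Grothendieck topology}. He calls a forcing algebra
\emph{admissible} for a closure operation $c$ if it forces an element
of $N^c$ into $N$. He calls $c$ itself admissible if it is persistent
and if these algebras are \emph{$c$-pure}, that is, if they force no
containments beyond those allowed by $c$. His main result says that a
topology induces an admissible closure operation
\cite[Theorem 2.4.8]{Br}, and that every admissible closure operation
for finitely presented modules comes from a topology
\cite[Theorem 2.6.1]{Br}.

His proof, to which the survey \cite{Br2} refers and which is the only
one we know, has two ingredients. The first is a local description of
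the induced closure, derived from an analysis of inverse images under
general morphisms of ringed sites. The second is a topology whose
covers are towers $R\to B_1\to\ldots\to B_k$, each step being an
admissible forcing algebra over the preceding ring. One must then know
$c$ over all the rings $B_i$, and carry a containment down the tower.

\medskip
We need neither inverse images nor towers. The local description
follows at once from the exactness of sheafification. As covers we
take only the maps $A\to A\otimes_RB$, where $B$ is a finite tensor
product of admissible forcing algebras \emph{over $R$}. The axioms of
a topology then reduce to the associativity of the tensor product. It
remains to see that $B$ is $c$-pure. But $B$ is the forcing algebra of
the direct sum of the given data, and this sum is admissible because a
closure is closed under addition. So $B$ is $c$-pure by hypothesis.

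Forcing several relations at once is an idea of Hochster, and the
stability of solid algebras under tensor products plays a similar role
in \cite{Ho}. The relation between tensor products and direct sums
also appears in \cite[Proposition 2.2.6(iv)]{Br}. There the purity of
the tensor product is used to compute the closure in a direct sum. Our
proof runs this argument backwards, using the reasoning of
\cite[Proposition 2.2.6(i)]{Br}.

Some care is needed with the statement. Purity is defined in
\cite[Definition 2.2.3]{Br}, but the descent along a tower uses a
stronger property, which \cite[Proposition 2.2.4(i)]{Br} takes to be
equivalent. The two differ (Example \ref{extower}), and we treat both.
With purity as defined, we prove the theorem for every class of
finitely presented modules which is closed under direct sums; for the
class of ideals it is false (Example \ref{exideal}). With purity as
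used in \cite{Br}, we prove it for every class, ideals included. In
this last case we keep Brenner's descent step, as a short induction.

\medskip
Part 1 contains the local description of the induced closure. Part 2
proves both directions of the correspondence (Theorems \ref{induced}
and \ref{construct}); the main point is Lemma \ref{key}. Part 3
consists of the two examples and is not needed for the proofs. Apart
from two standard facts on sheafification, recalled in
(\ref{subclosure}), no result is used without proof.

\section{Grothendieck topologies}

\subsection{Topologies on an affine scheme}

\

\medskip
All rings are commutative, and we write morphisms of affine schemes as
ring homomorphisms.

\begin{definition}
An \emph{affine Grothendieck topology} on $X=\Spec R$ is a category
$\cT_R$ of $R$-algebras, with initial object $R$ and closed under
tensor products, together with a class of families $(A\to A_i)_i$,
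the \emph{coverings}. Every isomorphism is a covering, and coverings
are stable under composition and under base change in $\cT_R$.

The topology is \emph{single-handed} if all homomorphisms in $\cT_R$
are of finite type and each covering has just one member, called a
\emph{cover}. A homomorphism $R\to S$ \emph{yields a site morphism} if
$-\otimes_RS$ sends $\cT_R$ to $\cT_S$ and coverings to coverings.
\end{definition}

If $(A_i)_i$ is a covering of $R$, and if $(C_{ij})_j$ is a covering of
$R$ for every $i$, then base change and composition show that
\begin{equation}\label{refine}
(A_i\otimes_RC_{ij})_{i,j}\ \text{ is a covering of } R .
\end{equation}

\subsection{Sheafification and closure}\label{subclosure}

\

\medskip
For $R$-modules $N\subseteq M$ and an $R$-algebra $A$, let $NA$ be the
image of $N\otimes_RA$ in $M\otimes_RA$. For $s\in M$ we abbreviate
$s\otimes1\in NA$ to $s\in NA$. By right exactness this means that the
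class $\bar s\in M/N$ dies in $(M/N)\otimes_RA$.

Let $M_\topo$ be the sheaf associated to $A\mapsto M\otimes_RA$, let
$\theta:M\to\Gamma(X,M_\topo)$ be the natural map, and let $N^\topo$
be the image sheaf of $N_\topo\to M_\topo$. The closure \emph{induced}
by the topology \cite[Remark 2.4.3]{Br} is the submodule
$$N^\tcl=\theta^{-1}\bigl(\Gamma(X,N^\topo)\bigr)\subseteq M .$$
We use two facts on abelian presheaves
\cite[Theorems II.2.11 and II.2.15]{Mi}: sheafification is exact, and
a section becomes zero in the associated sheaf if and only if it
vanishes on some covering. They give \cite[Lemma 2.4.4]{Br} directly.

\begin{lemma}\label{local}
We have $s\in N^\tcl$ if and only if there is a covering $(A_i)_i$ of
$R$ with $s\in NA_i$ for all $i$.
\end{lemma}
\begin{proof}
The sequence $N_\topo\to M_\topo\to(M/N)_\topo$ is exact, being the
sheafification of an exact sequence of presheaves. So $s\in N^\tcl$ if
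and only if $\bar s$ becomes zero in $\Gamma(X,(M/N)_\topo)$, that is,
if and only if $\bar s$ vanishes on a covering.
\end{proof}

\section{Topologies and admissible closure operations}

\subsection{Forcing algebras}

\

\medskip
Let $s\in M$ and $N\subseteq M$, with $M/N$ finitely presented. Choose
a presentation $R^\nu\xrightarrow{D}R^\mu\to M/N\to0$ and a lift
$\tilde s\in R^\mu$ of $\bar s$. Then
$$B=R[T_1,\ldots,T_\nu]/(DT-\tilde s)$$
is called a \emph{forcing algebra} for $(M,N,s)$. The following
properties are well known.

\begin{lemma}\label{forcing}
Let $B$ be a forcing algebra for $(M,N,s)$, and let $A$ be an
$R$-algebra.
\begin{enumerate}
\item $s\in NA$ if and only if there is an $R$-algebra homomorphism
$B\to A$. In particular $s\in NB$.
\item $B\otimes_RA$ is a forcing algebra for
$(M\otimes_RA,NA,s\otimes1)$.
\item If $B_k$ is a forcing algebra for $(M_k,N_k,s_k)$,
$k=1,\ldots,n$, then $B_1\otimes_R\cdots\otimes_RB_n$ is one for
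$(\bigoplus M_k,\bigoplus N_k,(s_1,\ldots,s_n))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $A$ the matrix $D$ presents $(M/N)\otimes_RA$. This gives (ii).
It also shows that $s\in NA$ means that $DT=\tilde s$ has a solution
in $A$, which is (i). For (iii) use the block diagonal matrix.
\end{proof}

\subsection{Admissibility and direct sums}

\

\begin{situation}\label{sit}
Let $G$ be a subcategory of rings. For $R\in G$ let $\cM_R$ be a class
of pairs $N\subseteq M$ of $R$-modules, such that
$NS\subseteq M\otimes_RS$ belongs to $\cM_S$ for every $R\to S$ in
$G$. A \emph{closure operation} $c$ attaches to each pair a submodule
$N^c$ with $N\subseteq N^c\subseteq M$, such that $(N^c)^c=N^c$
whenever the left side is defined. It is \emph{persistent} if
$s\in N^c$ implies $s\otimes1\in(NS)^c$ for all $R\to S$ in $G$.
\end{situation}

\begin{definition}\label{adm}
A forcing algebra for $(M,N,s)$, with $N\subseteq M$ in $\cM_R$, is
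\emph{admissible} if $s\in N^c$. An $R$-algebra $A$ is \emph{$c$-pure}
if for all $U\subseteq V$ in $\cM_R$ and $z\in V$
$$z\in UA\ \Longrightarrow\ z\in U^c .$$
If $R\to A$ is in $G$, then $A$ is \emph{strongly $c$-pure} if already
$z\otimes1\in(UA)^c$ implies $z\in U^c$.

A persistent closure operation is \emph{admissible} if its admissible
forcing algebras are $c$-pure. It is \emph{strongly admissible} if $G$
is closed under the formation of forcing algebras and the admissible
ones are strongly $c$-pure.
\end{definition}

Admissibility is \cite[Definition 2.2.5]{Br}, and strong admissibility
is what the proof of \cite[Theorem 2.6.1]{Br} uses. Let $\cF_R$ be the
class of finite tensor products of admissible forcing algebras over
$R$, the empty product $R$ included. For persistent $c$, Lemma
\ref{forcing}(ii) gives
\begin{equation}\label{change}
B\in\cF_R\ \Longrightarrow\ B\otimes_RS\in\cF_S
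\qquad\text{for } R\to S \text{ in } G .
\end{equation}

\begin{lemma}\label{key}
Every $B\in\cF_R$ is $c$-pure in each of the following cases.
\begin{enumerate}
\item $c$ is admissible and $\cM_R$ is closed under finite direct sums.
\item $c$ is strongly admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $B=B_1\otimes_R\cdots\otimes_RB_n$, where $B_k$ is an admissible
forcing algebra for $(M_k,N_k,s_k)$. The case $n=0$ is the inclusion
$U\subseteq U^c$.

(i). Set $M=\bigoplus M_k$ and $N=\bigoplus N_k$, and view $s_k$ as an
element of $M$. Then $s_k\in NB_k$, so $s_k\in N^c$ by the purity of
$B_k$. Hence $s=s_1+\ldots+s_n\in N^c$. By Lemma \ref{forcing}(iii),
$B$ is a forcing algebra for $(M,N,s)$. So it is admissible, and
therefore $c$-pure.

(ii). We use induction on $n$, for all rings in $G$ at once. Over
$B_1$, the algebra $B$ is a tensor product of $n-1$ admissible forcing
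algebras. So $z\in UB$ gives $z\otimes1\in(UB_1)^c$ by induction, and
then $z\in U^c$ by strong purity.
\end{proof}

\subsection{From topologies to closure operations}

\

\medskip
We call affine topologies $\cT_R$, $R\in G$, \emph{compatible} if every
homomorphism in $G$ yields a site morphism. The next statement
contains \cite[Theorem 2.4.8]{Br}.

\begin{theorem}\label{induced}
Compatible affine Grothendieck topologies induce an admissible closure
operation on all submodules. Moreover, every $B\in\cF_R$ is
$\tcl$-pure.
\end{theorem}
\begin{proof}
We use Lemma \ref{local} throughout. By \eqref{refine}, finitely many
containments $s_k\in N_k^\tcl$ can be realized on a single covering.

Clearly $N\subseteq N^\tcl$. Let $s\in(N^\tcl)^\tcl$, say
$s\in N^\tcl A_i$ on a covering $(A_i)_i$. For fixed $i$ this involves
finitely many elements of $N^\tcl$, and these lie in $NC_{ij}$ on some
covering $(C_{ij})_j$. Then $s\in N(A_i\otimes_RC_{ij})$ for all
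$i,j$, so $s\in N^\tcl$.

If $s\in NA_i$ on a covering of $R$, and $R\to S$ is in $G$, then
$s\otimes1\in(NS)(A_i\otimes_RS)$ on a covering of $S$. This is
persistence.

Let $B\in\cF_R$, and realize the containments which define its factors
on one covering $(A_i)_i$. By Lemma \ref{forcing}(i) each factor maps
to each $A_i$, and hence so does $B$. Therefore $z\in UB$ implies
$z\in UA_i$ for all $i$, and so $z\in U^\tcl$.
\end{proof}

\subsection{From closure operations to topologies}

\

\medskip
As in \cite[Theorem 2.6.1]{Br}, we now suppose that $M/N$ is finitely
presented for all pairs in the classes $\cM_R$.

\begin{theorem}\label{construct}
Suppose that $c$ is admissible and the classes $\cM_R$ are closed under
finite direct sums, or that $c$ is strongly admissible and the classes
$\cM_R$ are arbitrary. Then there are compatible affine single-handed
Grothendieck topologies on the schemes $\Spec R$, $R\in G$, with
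$N^\tcl=N^c$ for all $N\subseteq M$ in $\cM_R$.
\end{theorem}
\begin{proof}
Let $\cT_R$ be the category of finitely generated $R$-algebras. Call
$A\to A'$ a cover if $A'\cong A\otimes_RB$ as $A$-algebras for some
$B\in\cF_R$. Isomorphisms are covers since $R\in\cF_R$. Covers are
stable under composition and base change since
$$(A\otimes_RB)\otimes_RB'=A\otimes_R(B\otimes_RB')
\quad\text{and}\quad C\otimes_A(A\otimes_RB)=C\otimes_RB .$$
These topologies are compatible by \eqref{change}.

The covers of $R$ are, up to isomorphism, the members of $\cF_R$. So by
Lemma \ref{local}, $s\in N^\tcl$ means that $s\in NB$ for some
$B\in\cF_R$. This implies $s\in N^c$ by Lemma \ref{key}. Conversely,
if $s\in N^c$, then a forcing algebra for $(M,N,s)$ is such a $B$.
\end{proof}

The proof uses only persistence and the conclusion of Lemma \ref{key}.
Together with Theorem \ref{induced} it therefore gives an exact
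criterion for every class $\cM$.

\begin{corollary}\label{criterion}
The following are equivalent for a closure operation $c$.
\begin{enumerate}
\item $c$ is induced by compatible affine topologies.
\item $c$ is induced by compatible affine single-handed topologies.
\item $c$ is persistent, and finite tensor products of admissible
forcing algebras are $c$-pure.
\end{enumerate}
If the classes $\cM_R$ are closed under finite direct sums, then these
conditions hold if and only if $c$ is admissible. \qed
\end{corollary}

\begin{remark}
In the first case of Theorem \ref{construct}, the category $G$ need not
contain any forcing algebras. It may consist of a single ring and its
identity. Persistence serves only to make the topologies compatible,
and the idempotence of $c$ is never used.
\end{remark}

\section{Examples}

\subsection{Purity and strong purity}

\

\begin{example}\label{extower}
We work with all noetherian rings and finitely generated modules. Let
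$\rad N$ consist of the $s\in M$ with $s\in NK$ for all homomorphisms
$R\to K$ to fields. This is a persistent closure operation. It is
admissible, since an admissible forcing algebra maps to every such $K$.

Set $N^c=M$ if $2=0$ in $R$, and $N^c=\rad N$ otherwise. The equation
$2=0$ passes to all $R$-algebras, so $c$ is persistent. Over each
single ring it is either the radical or the improper closure, so it is
admissible. Now
$$\ZZ/4\longrightarrow\ZZ/2\longrightarrow0$$
is a tower of admissible forcing algebras, because $2\in0^c$ in
$\ZZ/4$ and $1\in0^c$ in $\ZZ/2$. But $1\notin0^c$ in $\ZZ/4$. Hence
the first map is $c$-pure without being strongly $c$-pure, and the
topology given by towers does not induce $c$. The topology of Theorem
\ref{construct} does.
\end{example}

\subsection{An admissible closure for ideals without a topology}

\

\medskip
The pairs $I\subseteq R$ are not closed under direct sums. We show that
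for them admissibility, in the literal sense of Definition \ref{adm},
is not sufficient.

\begin{example}\label{exideal}
Let $K$ be a field, and consider the graded local ring
$$R=K[x,y,u,v]\big/\bigl((xu-y^2,\ xv-yu)+(x,y,u,v)^3\bigr)$$
with maximal ideal $\fm$. The substitution
$(x,y,u,v)\mapsto(1,t,t^2,t^3)$ kills both quadrics and is injective on
linear forms. Hence in $R$ a product of two non-zero forms is non-zero
as long as the sum of their degrees is at most $2$.

For an ideal $I$ let $I^\circ$ be the smallest of the ideals
$R,\fm,\fm^2,\fm^3=0$ which contains $I$. We claim that a forcing
algebra $B$ for $f\in I^\circ$ contracts $\fm^jB$ to $\fm^j$ for all
$j\leq3$, and so is $\circ$-pure. By Lemma \ref{forcing}(i) we may take
$B=R[T_1,\ldots,T_n]/(\ell)$, where $\ell=\sum a_iT_i-f$ and the $a_i$
generate $I$. If $I=0$, then $\ell=0$ and the claim is clear. Otherwise
let $I^\circ=\fm^d$, $d\leq2$, and grade $R[T]$ by $\deg T_i=0$. The
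lowest component $\ell_d$ of $\ell$ has degree $d$ and involves some
$T_i$. Suppose that $z\in R\setminus\fm^j$ and that
$z\equiv g\ell$ modulo $\fm^jR[T]$. If $g_e$ is the lowest component of
$g$, then $e+d<j\leq3$, and so $g_e\ell_d=z_{e+d}\in R$. For a monomial
order in the $T_i$, however, the leading coefficients of $g_e$ and
$\ell_d$ have non-zero product. So $g_e\ell_d$ involves some $T_i$, a
contradiction.

Let $G$ be the category of finitely generated $R$-algebras. (After
passing to isomorphic copies it is a subcategory of rings.) It is
closed under forcing algebras. For an ideal $I\subseteq A$, $A\in G$,
put
$$I^c=\{f\in A:\ \varphi(f)\in\varphi(I)^\circ
\text{ for all $R$-algebra homomorphisms }\varphi:A\to R\}.$$
This is a persistent closure operation, and it equals $\circ$ on $R$.
It is admissible: the base change of an admissible forcing algebra
along any $\varphi$ is admissible for $\circ$, hence $\circ$-pure.

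We have $y,u\in(x)^c=\fm$. The tensor product of the two corresponding
forcing algebras is $B=R[T,U]/(xT-y,\ xU-u)$, and there
$$yv=T\,xv=T\,yu=x^2T^2U=U\,y^2=U\,xu=u^2 .$$
Thus $yv-u^2$ dies in $B$. It is non-zero in $R$, and $0^c=0$. So $B$
is not $c$-pure, and by Theorem \ref{induced} no affine Grothendieck
topology on $\Spec R$ induces $c$.
\end{example}

\end{document}
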